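# A short proof of polynomial minimum-degree stability for 3-chromatic graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Answering a question of Illingworth, Xue proved that every $n$-vertex graph with minimum degree at least $(\frac{2}{2g+1}+\varepsilon)n$ and no $t$-blow-up of $C_{2g-1}$ can be made bipartite by deleting $O(n^{2-\rho})$ edges, for some $\rho>0$. We give a short proof that uses only averaging and the Kővári–Sós–Turán theorem. It gives $\rho=1/t$. For $t\ge2$ it gives the bound $O(\mathrm{ex}(n,K_{t,t}))$, which is best possible.

## 1. Introduction

Let $\gamma_2(G)$ be the least number of edges whose deletion makes the graph $G$ bipartite. Let $C_\ell[t]$ be the graph obtained from the cycle $C_\ell$ by replacing each vertex with an independent set of size $t$ and each edge with a complete bipartite graph.

### Previous results

Andrásfai, Erdős and Sós [4] showed that a non-bipartite $n$-vertex graph with minimum degree greater than $2n/(2g+1)$ has an odd cycle of length at most $2g-1$.

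Now suppose that $G$ is $C_{2g-1}[t]$-free and $\delta(G)\ge(\frac2{2g+1}+\varepsilon)n$.

- Łuczak and Simonovits [14] and Illingworth [12] proved that $\gamma_2(G)=o(n^2)$. Balanced blow-ups of $C_{2g+1}$ show that the constant $\frac{2}{2g+1}$ cannot be lowered.
- For $g=2$, Alon and Sudakov [3] proved that $\gamma_2(G)=O(n^{2-\rho})$ for some $\rho>0$, and Allen [1] found the optimal bound up to a constant factor.
- Illingworth [12] asked for a bound $O(n^{2-\rho})$ for every $g$, and Xue [15] proved one.

To our knowledge, Xue's is the only previous proof for general $g$. It passes to a random induced subgraph, using a sampling lemma of Gishboliner and Shapira [9] for $\gamma_2$ and a Chernoff bound for the degrees. It decomposes this subgraph at cutvertices and applies Häggkvist's theorem [11] on odd cycles of prescribed length in 2-connected graphs. Finally, it compares the resulting count of cycles with a bound of Alon and Shikhelman [2]. The exponent obtained is $\rho=\min\{1/5,\alpha/(5\ell)\}$, where $\ell=2g-1$ and $n^{\ell-\alpha}$ bounds the number of copies of $C_\ell$ in a $C_\ell[t]$-free graph.

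### What is new

We prove Xue's theorem without any of these ingredients, and with a better exponent.

**Theorem 1.** *For all integers $g\ge2$, $t\ge1$ and every $\varepsilon>0$, there are $C$ and $n_0$ such that the following holds. If $G$ is a $C_{2g-1}[t]$-free graph on $n\ge n_0$ vertices with $\delta(G)\ge(\frac{2}{2g+1}+\varepsilon)n$, then*
$$\gamma_2(G)\le Cn^{2-1/t}.$$

The statement for all 3-chromatic graphs follows at once, as in [15].

**Corollary 2.** *Let $\chi(H)=3$, let $g\ge 2$ be the least integer such that $H$ has no homomorphism to $C_{2g+1}$, and let $\varepsilon>0$. Every $H$-free $n$-vertex graph $G$ with $\delta(G)\ge(\frac{2}{2g+1}+\varepsilon)n$ satisfies $\gamma_2(G)=O_{H,\varepsilon}(n^{2-1/|V(H)|})$.*

*Proof.* There is a homomorphism $H\to C_{2g-1}$, so $H\subseteq C_{2g-1}[t]$ for $t=|V(H)|$. Hence $G$ is $C_{2g-1}[t]$-free. ∎

The idea of the proof is as follows. After deleting few edges, we can replace each remaining edge by a "thick" path of length three. If the remaining graph is not bipartite, this produces a thick odd cycle of length at most $3(2g-1)$. That is too long, but the degree count that shortens ordinary odd cycles also shortens thick ones. We end with a copy of $C_{2g-1}[t]$.

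Section 2 contains the whole proof. The only result it quotes is the following.

**Kővári–Sós–Turán theorem** [13]. *For every $t\ge1$ there is $K$ such that, for every $n$-element set $V$, every subset of $V\times V$ of size at least $Kn^{2-1/t}$ contains a product $A\times B$ with $|A|=|B|=t$.*

Section 3, which is not needed for Theorem 1, shows that for $t\ge2$ the proof gives the correct order of magnitude. This answers the concluding question of [15] for the graphs $H=C_{2g-1}[t]$ with $t\ge2$.

### Sources of ideas

Lemma 3 is a quantitative form of the degree count of Andrásfai, Erdős and Sós (see also [12]). The two averaging arguments are in the style of dependent random choice [7]. Passing to a longer odd cycle to obtain polynomial bounds is familiar from work on removal lemmas [8, 10]. Keeping a large set of edges, and extracting a bipartite graph from it only at the end, is in the spirit of Allen [1].

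## 2. Proof of Theorem 1

Put $\ell=2g-1$ and $\theta=2/(\ell+2)$. Let $G$ be as in the theorem, with vertex set $V$ and with $n$ sufficiently large. For $X\subseteq V$, let $N(X)$ be the set of vertices adjacent to every vertex of $X$. A *directed edge* is an ordered pair of adjacent vertices.

Let $z$ be the least integer $z\ge n$ such that every subset of $V\times V$ of size at least $z$ contains a product of two $t$-sets. By the Kővári–Sós–Turán theorem, $z=O(n^{2-1/t})$. We prove that
$$\gamma_2(G)=O(z),\tag{1}$$
where the implied constant depends only on $g$, $t$ and $\varepsilon$.

### 2.1 Long odd walks have many shortcuts

A *closed walk of length $L$* is a cyclic sequence $v_1,\dots,v_L$ of vertices, not necessarily distinct, in which consecutive vertices are adjacent. An *arc of length $d$*, where $0<d<L$, is a run of positions $i,i+1,\dots,i+d$ modulo $L$. Call an arc *short* if its length is odd and at most $L-4$. There are at most $L^2$ arcs.

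**Lemma 3.** *Let $\eta>0$, and let $F$ be a graph with at most $n$ vertices and minimum degree at least $(\theta+\eta)n$. Every closed walk in $F$ of odd length $L>\ell$ has a short arc whose two end vertices have at least $\eta n/L^2$ common neighbours.*

*In particular, if $F$ is not bipartite, then it has an odd closed walk of length at most $\ell$.*

*Proof.* Let $W$ be the set of vertices adjacent to $v_i$ for at least three positions $i$. Since $L\ge\ell+2$, we have $L\theta\ge2$, and so
$$2n+L\eta n\le\sum_{i=1}^L d_F(v_i)\le 2n+L|W|.$$
Thus $|W|\ge\eta n$.

For each $w\in W$, three such positions cut the walk into three arcs. One of these has odd length. If that arc is not short, then it has length $L-2$, and the other two have length $1$ and are short. So $w$ is adjacent to both ends of some short arc. The first claim follows by the pigeonhole principle.

A short arc and a common neighbour of its ends form a shorter odd closed walk. This gives the second claim. ∎

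### 2.2 There are no thick odd cycles of bounded length

An *$s$-necklace* in $G$ is a cyclic sequence of *beads* with the following two properties.

- Each bead is a set of at least $s$ vertices, or a set of at least $sz$ directed edges.
- Choosing any one element from each bead, and listing the chosen vertices in order, gives a closed walk.

Beads may overlap. A vertex bead occupies one position of these walks and an edge bead occupies two. The total number of positions is the *length* of the necklace. Since $sz\ge sn$, an edge bead has at least $s$ different first vertices and at least $s$ different second vertices. Hence
$$\text{at least $s$ different vertices occur at each position.}\tag{2}$$

**Lemma 4.** *For every odd $L\ge\ell$ there is an integer $s=s(L,g,t,\varepsilon)$ such that, if $n$ is large, $G$ has no $s$-necklace of odd length at most $L$.*

*Proof.* We use induction on $L$.

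**Base case: $L=\ell$.** Take $s=2\ell t+1$, and suppose there is an $s$-necklace of odd length at most $\ell$. Let $P$ and $Q$ be the sets of vertices occurring at the last position of one bead and at the first position of the next. They are completely joined to each other. By (2), inserting the vertex beads $Q,P$ between these two beads gives an $s$-necklace that is longer by $2$. So we may assume that the length is exactly $\ell$.

Go through the beads in order. From each vertex bead take $t$ unused vertices. From each edge bead take a product $A\times B$ of two $t$-sets of unused vertices. This is possible because at most $2\ell tn\le(s-1)z$ directed edges meet a used vertex, so at least $z$ remain in the bead. The sets $A$ and $B$ are disjoint because $G$ has no loops. The $\ell$ chosen sets form a copy of $C_\ell[t]$, a contradiction.

**Inductive step.** Let $L>\ell$, and suppose that $s$ works for $L-2$. Put
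$$c=\frac1{L^2}\Big(\frac{\varepsilon}{2L^2}\Big)^{s},\qquad S=\lceil s/c\rceil .$$
We claim that $S$ works for $L$. Since $S\ge s$, it suffices to rule out an $S$-necklace of length exactly $L$.

Suppose there is one. Choose, uniformly and independently, an element of each bead, a short arc $I$, and an $s$-set $X\subseteq V$. The chosen elements form a closed walk. By Lemma 3, with probability at least $1/L^2$ its vertices at the ends of $I$ have at least $\varepsilon n/L^2$ common neighbours. In that case, as $n$ is large, $X$ consists of such common neighbours with probability at least $(\varepsilon/(2L^2))^s$. We can therefore fix $I$ and $X$ so that, with probability at least $c$, the vertices at both ends of $I$ lie in $N(X)$.

From each bead discard the elements that put a vertex outside $N(X)$ at an end of $I$. At least a $c$-fraction of each bead survives, so we are left with an $s$-necklace. Now delete the positions outside $I$. If this cuts an edge bead in half, replace that bead by the set of vertices occurring at its remaining position, which has size at least $s$ by (2). Finally, join the two ends of $I$ through the new vertex bead $X$.

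Since $I$ is short, the result is an $s$-necklace of odd length at most $L-2$, a contradiction. ∎

### 2.3 Deleting the edges

Let $s$ be given by Lemma 4 for $L=3\ell$. For $s$-sets $X,Y\subseteq V$, let $E(X,Y)$ be the set of directed edges $(u,v)$ with $u\in N(X)$ and $v\in N(Y)$.

Each vertex $v$ independently chooses a uniformly random set $X_v$ of $s$ of its neighbours. Call an edge $uv$ *bad* if $|E(X_u,X_v)|<sz$. This condition is symmetric in $u$ and $v$.

Fix $s$-sets $X,Y$ with $|E(X,Y)|<sz$. A directed edge $(u,v)$ can have $(X_u,X_v)=(X,Y)$ only if it belongs to $E(X,Y)$, and then this happens with probability at most $\binom{\delta(G)}{s}^{-2}$. Summing over $(X,Y)$, the expected number of bad edges is at most
$$sz\binom ns^{2}\binom{\delta(G)}s^{-2}\le sz\Big(\frac{n}{\delta(G)-s}\Big)^{2s}\le s\theta^{-2s}z.$$
Fix a choice of the sets $X_v$ for which the number $b$ of bad edges is at most $s\theta^{-2s}z$.

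Let $U$ be the set of vertices that lie in at least $\varepsilon n/4$ bad edges. Then $|U|\le 8b/(\varepsilon n)$. This is at most $\varepsilon n/4$ for large $n$, because $b=O(z)=o(n^2)$. Obtain $F$ from $G$ by deleting the bad edges and the vertices of $U$. Then
$$\delta(F)\ge(\theta+\varepsilon/2)n\qquad\text{and}\qquad e(G)-e(F)\le b+|U|n=O(z).$$

Suppose that $F$ is not bipartite. By Lemma 3, it has a closed walk $v_1,\dots,v_k$ of odd length $k\le\ell$. No edge of this walk is bad, so
$$X_{v_1},\ E(X_{v_1},X_{v_2}),\ X_{v_2},\ E(X_{v_2},X_{v_3}),\ \dots,\ X_{v_k},\ E(X_{v_k},X_{v_1})$$
is an $s$-necklace in $G$ of odd length $3k\le3\ell$. This contradicts the choice of $s$.

Hence $F$ is bipartite. This proves (1), and with it Theorem 1. ∎

## 3. The bound is best possible

Let $\mathrm{ex}(n,K_{t,t})$ be the largest number of edges in a $K_{t,t}$-free graph on $n$ vertices.

**Proposition 5.** *Fix $g\ge2$, $t\ge2$ and $0<\varepsilon<\frac12-\frac2{2g+1}$. The maximum of $\gamma_2(G)$ over all $C_{2g-1}[t]$-free $n$-vertex graphs $G$ with $\delta(G)\ge(\frac2{2g+1}+\varepsilon)n$ is $\Theta(\mathrm{ex}(n,K_{t,t}))$.*

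*Proof.* Write $f(k)=\mathrm{ex}(k,K_{t,t})$ and $m=\lfloor n/2\rfloor$. Averaging over $m$-vertex subsets gives $f(2n)/\binom{2n}2\le f(m)/\binom m2$. So $f(m)$, $f(n)$ and $f(2n)$ have the same order of magnitude.

*Upper bound.* A subset of $V\times V$ containing no product of two $t$-sets is a $K_{t,t}$-free bipartite graph on two copies of $V$. Also $f(2n)\ge n$, as a perfect matching shows. Hence $z\le f(2n)+1$, and (1) gives the upper bound.

*Lower bound.* We use the standard construction (compare [1]). Take a complete bipartite graph with sides $A$ and $B$ of sizes $m$ and $n-m$. Form $G$ by adding, inside $A$, a $K_{t,t}$-free graph $J$ with $f(m)$ edges. Then $\delta(G)\ge m$, so the degree condition holds for large $n$.

In a copy of $C_{2g-1}[t]$ in $G$, no two consecutive classes could both meet the independent set $B$. As the cycle is odd, some two consecutive classes would lie in $A$ and give a $K_{t,t}$ in $J$. So $G$ is $C_{2g-1}[t]$-free.

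Write $A=\{a_i:i\in\mathbb Z_m\}$, and choose distinct vertices $b_i\in B$ for $i\in\mathbb Z_m$. The triangles $a_ia_jb_{i+j}$ with $a_ia_j\in E(J)$ are edge-disjoint. Therefore $\gamma_2(G)\ge f(m)$. ∎

For $t=2$ and $t=3$ it is known that $\mathrm{ex}(n,K_{t,t})=\Theta(n^{2-1/t})$ [5, 6], so the exponent in Theorem 1 is optimal in these cases. For larger $t$, improving it is equivalent to improving the Kővári–Sós–Turán exponent for $K_{t,t}$. We do not determine the order of magnitude for every 3-chromatic graph $H$.

## References

1. P. Allen, Dense $H$-free graphs are almost $(\chi(H)-1)$-partite, *Electron. J. Combin.* 17 (2010), R21.
2. N. Alon and C. Shikhelman, Many $T$ copies in $H$-free graphs, *J. Combin. Theory Ser. B* 121 (2016), 146–172.
3. N. Alon and B. Sudakov, $H$-free graphs of large minimum degree, *Electron. J. Combin.* 13 (2006), R19.
4. B. Andrásfai, P. Erdős and V. T. Sós, On the connection between chromatic number, maximal clique and minimal degree of a graph, *Discrete Math.* 8 (1974), 205–218.
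5. W. G. Brown, On graphs that do not contain a Thomsen graph, *Canad. Math. Bull.* 9 (1966), 281–285.
6. P. Erdős, A. Rényi and V. T. Sós, On a problem of graph theory, *Studia Sci. Math. Hungar.* 1 (1966), 215–235.
7. J. Fox and B. Sudakov, Dependent random choice, *Random Structures Algorithms* 38 (2011), 68–99.
8. L. Gishboliner, Z. Jin and B. Sudakov, The minimum degree removal lemma thresholds, arXiv:2301.13789.
9. L. Gishboliner and A. Shapira, A generalized Turán problem and its applications, *Int. Math. Res. Not.* (2020); arXiv:1712.00831.
10. L. Gishboliner, A. Shapira and Y. Wigderson, An efficient asymmetric removal lemma and its limitations, arXiv:2301.07693.
11. R. Häggkvist, Odd cycles of specified length in non-bipartite graphs, *Ann. Discrete Math.* 13 (1982), 89–99.
12. F. Illingworth, Minimum degree stability of $H$-free graphs, *Combinatorica* 43 (2023), 129–147.
13. T. Kővári, V. T. Sós and P. Turán, On a problem of K. Zarankiewicz, *Colloq. Math.* 3 (1954), 50–57.
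14. T. Łuczak and M. Simonovits, On the minimum degree forcing $F$-free graphs to be (nearly) bipartite, *Discrete Math.* 308 (2008), 3998–4002.
15. Y. Xue, Polynomial minimum degree stability for 3-chromatic graphs, arXiv:2606.07358 (2026).
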